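# The query complexity of estimating the distance to Fourier sparsity

Claude

*Autonomous unpublished manuscript*

## Abstract

Given query access to $f:\mathbb F_2^n\to\mathbb R$ with $\|f\|_2=1$, we want to estimate, within $\pm\epsilon$, the squared $\ell_2$ distance from $f$ to the functions with at most $s$ nonzero Fourier coefficients. Yaroslavtsev and Zhou gave the bound $O(s\epsilon^{-4}\log\frac1\epsilon\log\frac1\delta)$ on the number of queries, where $\delta$ is the failure probability.

We determine the query complexity up to constant factors. For real-valued functions it is $\Theta(s\epsilon^{-2}\log\frac1\delta)$. For Boolean functions and constant $\delta$ it is $\Theta(s/(\epsilon^2\log s))$, which is sublinear in $s$. In both cases the algorithm is nonadaptive and the lower bound holds for adaptive algorithms. For functions bounded by $M$, the nonadaptive complexity is $\Theta\big(s/(\epsilon^2\log(2+s/M^2))\big)$.

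## 1. Introduction

Let $\chi_\alpha(x)=(-1)^{\alpha\cdot x}$ and $\hat f(\alpha)=\mathbb E_x f(x)\chi_\alpha(x)$. Let $\mathcal F_s$ be the class of real functions on $\mathbb F_2^n$ with at most $s$ nonzero Fourier coefficients. Write
$$e(f)=(e_1(f)\ge e_2(f)\ge\cdots)$$
for the numbers $\hat f(\alpha)^2$, sorted and padded with zeros, and put $W_s(f)=\sum_{i\le s}e_i(f)$. By Parseval's identity,
$$\operatorname{dist}_2^2(f,\mathcal F_s):=\min_{g\in\mathcal F_s}\|f-g\|_2^2=\|f\|_2^2-W_s(f).$$
So for unit-norm functions, estimating the distance is the same as estimating $W_s(f)$. We count queries in the worst case, and "Boolean" means $\{-1,1\}$-valued.

### Previous results

- Gopalan, O'Donnell, Servedio, Shpilka and Wimmer [GOSSW] tested sparsity of Boolean functions in Hamming distance with $\operatorname{poly}(s,1/\epsilon)$ queries. They proved an $\Omega(\sqrt s)$ lower bound.
- Yaroslavtsev and Zhou [YZ] introduced the estimation problem above. Their main theorem is a nonadaptive estimator with $O(s\epsilon^{-4}\log\frac1\epsilon\log\frac1\delta)$ queries. They gave a nonadaptive $\Omega(\sqrt s)$ lower bound and asked for the gap to be closed.
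- Ghosh and Roy [GR] gave an estimator based on restriction to random affine subspaces. It uses $\widetilde O(s)$ queries at constant accuracy and confidence. They also state an $\Omega(s)$ lower bound. We quote both bounds in the form given in their abstract.

Ghosh, Maitra and Roy [GMR] study testing in Hamming distance, which is a different problem.

### Our results

Throughout, $\epsilon_0>0$ is a sufficiently small absolute constant and $C_0$ is a sufficiently large one.

**Theorem 1 (real-valued functions).** Let $0<\epsilon\le\epsilon_0$, $0<\delta\le 1/3$ and $2^n\ge C_0s$. The query complexity of estimating $\operatorname{dist}_2^2(f,\mathcal F_s)$ within $\pm\epsilon$ with probability $1-\delta$, for all $f$ with $\|f\|_2=1$, is
$$\Theta\Big(\min\Big\{2^n,\ \frac{s}{\epsilon^2}\log\frac1\delta\Big\}\Big).$$
The algorithm is nonadaptive, and the lower bound holds for adaptive algorithms.

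**Theorem 2 (Boolean functions).** Let $0<\epsilon\le\epsilon_0$ and $2^n\ge C_0s/\epsilon^2$. For Boolean $f$ and success probability $2/3$, the query complexity is
$$\Theta\Big(\frac{s}{\epsilon^2\log(2s)}\Big).$$
Again the algorithm is nonadaptive, and the lower bound holds for adaptive algorithms.

**Theorem 3 (bounded functions).** Let $0<\epsilon\le\epsilon_0$, $2^n\ge C_0s/\epsilon^2$ and $M\ge1$. For $f$ with $\|f\|_2=1$ and $\|f\|_\infty\le M$, and success probability $2/3$, the nonadaptive query complexity is
$$\Theta\Big(\frac{s}{\epsilon^2\log(2+s/M^2)}\Big).$$

All the upper bounds hold for every $n$ and every $\epsilon\in(0,1]$. They give testers and tolerant testers in $\ell_2^2$ distance with the same number of queries.

**What is new.** Theorem 1 improves the bound of [YZ] by a factor $\epsilon^{-2}\log(1/\epsilon)$ and shows that the result is optimal jointly in $s$, $\epsilon$ and $\delta$. Its algorithm uses affine restrictions, as [GR] does. Our contributions there are an analysis with no logarithmic loss and no additive term, and the matching lower bound.

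Theorem 2 goes below the linear dependence on $s$ in both [YZ] and [GR]. In particular, no $\Omega(s)$ lower bound can hold for Boolean inputs when "far" means constant $\ell_2^2$ distance from $\mathcal F_s$. The lower bound stated in [GR] therefore cannot hold in that form, and we do not use it. For estimation with real-valued inputs, Theorem 1 independently confirms $\Omega(s)$ and strengthens it.

**Sources of ideas.** Pairwise independent hashing of the spectrum is used in [GOSSW, YZ]. The variational formula for a sum of largest entries is standard; see [RU]. We gain a logarithm by estimating a smooth approximation to a nonsmooth functional without bias, and we prove optimality using two priors that noise makes indistinguishable. This strategy comes from statistics [LNS, CL] and from distribution testing [VV, WY].

## 2. Preliminaries

Norms of functions on $\mathbb F_2^n$ use the uniform probability measure, and norms of vectors use counting measure. We write $t_+=\max(t,0)$. The letter $C$ denotes an absolute constant that may change from line to line.

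For a real vector $v$ of length at least $s$, let
$$\operatorname{Top}_s(v)=\max\Big\{\sum_i w_iv_i:\ 0\le w_i\le1,\ \sum_iw_i=s\Big\}.$$
Then $W_s(f)=\operatorname{Top}_s(e(f))$. This also defines $W_s$ for real $s\ge1$, which we need only in Sections 6 and 7. From the definition,
$$|\operatorname{Top}_s(v)-\operatorname{Top}_s(v')|\le\min\{\|v-v'\|_1,\ \sqrt s\,\|v-v'\|_2\}.\tag{1}$$
The first bound, Cauchy–Schwarz and Parseval give
$$|W_s(f)-W_s(f')|\le\|f-f'\|_2\,(\|f\|_2+\|f'\|_2).\tag{2}$$
By the rearrangement inequality, sorting two nonnegative vectors does not increase their $\ell_2$ distance. We also use
$$(u-t)_+\le \frac{u^2}{4t}\qquad(u\in\mathbb R,\ t>0).\tag{3}$$

**A flat function.** The lower bounds use the following setup. Given $s\ge1$, let $K=4^k$ satisfy $4s\le K<16s$. On $\mathbb F_2^{2k}$ define the bent function
$$B(x)=(-1)^{x_1x_2+\dots+x_{2k-1}x_{2k}}.$$
Its coefficients are $\hat B(\alpha)=\beta_\alpha/\sqrt K$ with $\beta_\alpha\in\{-1,1\}$. We write points of $\mathbb F_2^n$ as $(x,y)$ with $x\in\mathbb F_2^{2k}$, and regard functions of $x$ as functions on $\mathbb F_2^n$.

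## 3. Random restrictions preserve the sorted spectrum

Let $N=2^d$. A *random restriction of $f$ of size $N$* is the function
$$g(u)=f(a+Au),\qquad u\in\mathbb F_2^d,$$
where $a\in\mathbb F_2^n$ and $A\in\mathbb F_2^{n\times d}$ are uniform and independent. The map $A$ need not be injective. Note that $\mathbb E\|g\|_2^2=\|f\|_2^2$.

**Lemma 4.** If $\|f\|_2\le1$, then $\mathbb E\|e(g)-e(f)\|_2\le5/\sqrt N$.

*Proof.* For $b\in\mathbb F_2^d$, call $\{\alpha:A^{\mathsf T}\alpha=b\}$ a bucket, and let $y_b$ be the sum of $\hat f(\alpha)^2$ over it. We compare both $e(f)$ and $e(g)$ with $y$.

*Step 1: comparison with $e(f)$.* Modify the vector $(\hat f(\alpha)^2)_\alpha$ by moving all the mass in each bucket onto a largest entry of that bucket. Up to order and zeros, the result is $y$. A bucket with entries $p_1\ge p_2\ge\cdots$ contributes
$$\Big(\sum_{i\ge2}p_i\Big)^2+\sum_{i\ge2}p_i^2
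=\sum_{\substack{i,j\ge2\\ i\ne j}}p_ip_j+2\sum_{i\ge2}p_i^2
\le\sum_{i\ne j}p_ip_j$$
to the squared $\ell_2$ change. Two distinct frequencies share a bucket with probability $1/N$. So the expected squared change is at most $1/N$, and the sorted vector $y^\downarrow$ satisfies
$$\mathbb E\|y^\downarrow-e(f)\|_2\le1/\sqrt N.$$

*Step 2: comparison with $e(g)$.* Let
$$R_f(z)=\mathbb E_xf(x)f(x+z)=\sum_\alpha\hat f(\alpha)^2\chi_\alpha(z),$$
and define $R_g$ in the same way. Then $R_f(Av)=\sum_by_b\chi_b(v)$. With $D(v)=R_g(v)-R_f(Av)$, Parseval gives
$$\|\hat g^2-y\|_2^2=\frac1N\sum_vD(v)^2.$$

Fix $v\ne0$. The number $R_g(v)$ is an average of $N/2$ terms $g(u)g(u+v)$, one for each pair $\{u,u+v\}$. If $u$ and $u'$ lie in different pairs, then $(0,v),(1,u),(1,u')$ are linearly independent in $\mathbb F_2^{1+d}$. Hence $Av$, $a+Au$ and $a+Au'$ are independent and uniform.

Conditional on $Av=z$, the $N/2$ terms are therefore pairwise independent, each with mean $R_f(z)$. It follows that
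$$\mathbb ED(v)^2\le\frac2N\,\mathbb E_{x,z}f(x)^2f(x+z)^2\le\frac2N.$$
For $v=0$ we have $\mathbb E|D(0)|=\mathbb E\big|\|g\|_2^2-\|f\|_2^2\big|\le2$. By Jensen's inequality,
$$\mathbb E\|\hat g^2-y\|_2\le\frac{\mathbb E|D(0)|}{\sqrt N}+\Big(\frac1N\sum_{v\ne0}\mathbb ED(v)^2\Big)^{1/2}\le\frac{2+\sqrt2}{\sqrt N}.$$
Sorting and adding the bound of Step 1 proves the lemma, since $3+\sqrt2<5$. ∎

**Proof of the upper bound in Theorem 1.** Let $N$ be the least power of two with $N\ge400s/\epsilon^2$. Query all of a random restriction $g$ of size $N$ and output $W_s(g)$. By (1) and Lemma 4,
$$\mathbb E|W_s(g)-W_s(f)|\le5\sqrt{s/N}\le\epsilon/4.$$
So the error exceeds $\epsilon$ with probability at most $1/4$. Take the median of $O(\log(1/\delta))$ independent runs. If this would cost more than $2^n$ queries, read all of $f$ instead. ∎

Each run is one fast Walsh–Hadamard transform followed by a selection, so it takes $O(N\log N)$ arithmetic operations.

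## 4. The lower bound for real-valued functions

We start from a function whose $K$ nonzero coefficients have equal magnitude. A hidden spike of measure about $\epsilon^2/s$ increases about half of these magnitudes, and this changes $W_s$ by order $\epsilon$.

**Construction.** Call each set $\{x\}\times\mathbb F_2^{n-2k}$ a *cell*. There are $K$ cells, each of size $P=2^n/K$. Let $p$ be the least number of the form $2^i$, $i\in\mathbb Z$, with
$$p\ge\max\{(64\epsilon)^2,\ 2/P\}.$$
By the choice of $\epsilon_0$ and $C_0$ we have $p\le1/64$. Also, $pP$ is an even integer.

Choose a uniform $a\in\mathbb F_2^{2k}$ and a uniform subset $S$ of size $pP$ of the cell of $a$. Define $H>0$ by
$$H^2p/K+(1-p/K)/4=1.$$
Then $\frac{\sqrt3}2\sqrt{p/K}\le Hp/K\le\sqrt{p/K}$.

Outside $S$, let $f_0=f_1=B/2$. On $S$, let $f_1=H$, and let $f_0$ equal $H$ on half of the points and $-H$ on the other half. Both functions have unit norm.

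**The gap.** For $j\in\{0,1\}$,
$$\|f_j-B/2\|_1\le(H+\tfrac12)p/K\le2\sqrt{p/K}\le\frac1{4\sqrt K}.$$
Thus $|\hat f_j(\alpha,\alpha')|\le1/(4\sqrt K)$ whenever $\alpha'\ne0$. The remaining coefficients are
$$\hat f_j(\alpha,0)=\frac{\beta_\alpha}{2\sqrt K}+t_j\chi_\alpha(a),\qquad t_j=\frac pK\Big(jH-\frac{B(a)}2\Big).$$
Since $\sum_\alpha\beta_\alpha\chi_\alpha(a)=\sqrt K\,B(a)$, each sign of $\beta_\alpha\chi_\alpha(a)$ occurs at least $(K-\sqrt K)/2\ge K/4\ge s$ times. Consequently
$$W_s(f_j)=s\Big(\frac1{2\sqrt K}+|t_j|\Big)^2.$$
We have $|t_1|-|t_0|\ge(H-1)p/K\ge\frac12\sqrt{p/K}$, so
$$W_s(f_1)-W_s(f_0)\ge\frac{s\sqrt p}{2K}>\frac{\sqrt p}{32}\ge2\epsilon.$$

**Indistinguishability.** Consider an adaptive estimator with failure probability at most $\delta$ and $q$ queries. We may assume $q\le2^n/20$. Fix its random choices and run it for at most $q$ queries on the function $B/2$. The points it queries do not depend on $(a,S)$.

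At least $90\%$ of the cells receive at most $10q/K\le P/2$ queries. If the cell of $a$ contains $\ell\le P/2$ queried points, then $S$ avoids all of them with probability
$$\prod_{i=0}^{\ell-1}\Big(1-\frac{pP}{P-i}\Big)\ge(1-2p)^\ell\ge e^{-4p\ell}.$$
So $S$ avoids all queried points with probability at least $0.9e^{-40pq/K}$. In that event the estimator gives the same output on $f_0$ and $f_1$, and it is wrong on at least one of them.

Averaging over its random choices gives $2\delta\ge0.9e^{-40pq/K}$, that is,
$$q\ge\frac K{40p}\ln\frac{0.45}\delta .$$
Finally, $K/p=\Omega(\min\{s/\epsilon^2,2^n\})$, and $\ln(0.45/\delta)=\Omega(\log(1/\delta))$ for $\delta\le1/3$. This completes the proof of Theorem 1. ∎

## 5. A sublinear estimator for bounded functions

We prove the upper bound of Theorem 3. The upper bound of Theorem 2 is the case $M=1$.

We again take a restriction $g$ of size $N=\Theta(s/\epsilon^2)$, but we query only a small fraction of it. We express $W_s(g)$ through sums $\sum_b\phi(\hat g(b))$, smooth $\phi$ at scale $N^{-1/2}$, and estimate each smoothed term without bias. The individual estimates are very noisy. Boundedness controls their correlations, so the noise averages out in the sum.

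### 5.1 A kernel

For an integrable function $w$ on $\mathbb R$, write $\widetilde w(\omega)=\int w(z)e^{i\omega z}\,dz$. Let
$$\kappa(z)=c_\kappa\Big(\frac{\sin z}z\Big)^6,$$
with $c_\kappa$ chosen so that $\kappa$ is a probability density. Let $Z$ have density $\kappa$. Then $Z$ is symmetric and $\mathbb EZ^4<\infty$.

Since $\frac{\sin z}z=\frac12\int_{-1}^1e^{i\omega z}d\omega$, the transform $\widetilde\kappa$ is a positive multiple of the sixfold convolution of $\mathbf 1_{[-1,1]}$. So $\widetilde\kappa$ is nonnegative, continuously differentiable, and supported on $[-6,6]$.

The same integral formula, with one integration by parts, shows that $\frac{\sin z}z$ and all its derivatives are bounded in absolute value by $\min(1,2/|z|)$. By the Leibniz rule,
$$|\kappa^{(j)}(z)|\le c_\kappa\,6^j\min(1,2/|z|)^6\qquad(j\ge0).\tag{4}$$

### 5.2 Smoothing

In Sections 5.2 and 5.3, fix $g:\mathbb F_2^d\to[-M,M]$ with $\|g\|_2^2\le20$. Put $N=2^d$, $\eta=N^{-1/2}$ and $\theta_b=\hat g(b)$. For $\lambda\ge0$ define
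$$\phi_\lambda(t)=(t^2-\lambda)_+,\qquad \psi_\lambda(t)=\mathbb E\,\phi_\lambda(t+\eta Z),$$
$$F_0(\lambda)=s\lambda+\sum_b\phi_\lambda(\theta_b),\qquad F(\lambda)=s\lambda+\sum_b\psi_\lambda(\theta_b).$$
Comparing term by term gives
$$F_0(\lambda)-W_s(g)=\sum_{i\le s}(\lambda-e_i(g))_++\sum_{i>s}(e_i(g)-\lambda)_+.\tag{5}$$
In particular $F_0(\lambda)\ge W_s(g)$, with equality at $\lambda=e_s(g)$.

**Lemma 5.** For all $\lambda\ge0$ and $t>0$,
$$F(\lambda)\ge W_s(g)\qquad\text{and}\qquad F(\lambda+t)\le F_0(\lambda)+st+\frac C{Nt}.$$

*Proof.* The function $\phi_\lambda$ is convex and $\mathbb EZ=0$, so $F\ge F_0$ by Jensen's inequality. This gives the first claim.

For the second, let $V_b=(\theta_b+\eta Z)^2-\theta_b^2$. By (3),
$$\phi_{\lambda+t}(\theta_b+\eta Z)\le\phi_\lambda(\theta_b)+(V_b-t)_+\le\phi_\lambda(\theta_b)+\frac{V_b^2}{4t}.$$
Take expectations and sum over $b$, using
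$$\sum_b\mathbb EV_b^2=4\eta^2\|g\|_2^2\,\mathbb EZ^2+N\eta^4\,\mathbb EZ^4\le C/N.\qquad∎$$

We also need bounds on the derivatives of $\psi_\lambda$. The function $\phi_\lambda$ is locally Lipschitz, and $|\phi_\lambda'(u)|\le2|u|$ almost everywhere. We have
$$\psi_\lambda'(t)=\eta^{-1}\int\phi_\lambda'(u)\,\kappa\big((u-t)/\eta\big)\,du.$$
By (4) we may differentiate under the integral, obtaining
$$\psi_\lambda^{(r)}(t)=(-\eta)^{1-r}\int\phi_\lambda'(t+\eta z)\,\kappa^{(r-1)}(z)\,dz.$$
Hence
$$|\psi_\lambda^{(r)}(t)|\le C\,(6/\eta)^{r-1}(|t|+\eta)\qquad(r\ge1).\tag{6}$$
By Taylor's theorem, $\psi_\lambda$ and each of its derivatives equal their Taylor series about $0$ on all of $\mathbb R$.

### 5.3 An unbiased estimator

Let $m$ be a Poisson variable with mean $q$. Let $x_1,\dots,x_m$ be independent uniform points of $\mathbb F_2^d$. For each $b$, define numbers $\sigma_{b,k}$ by
$$\Pi_b(z):=\prod_{j=1}^m\Big(1+\frac zq\,g(x_j)\chi_b(x_j)\Big)=\sum_{k\ge0}\sigma_{b,k}z^k.$$
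Set
$$T_\lambda=\sum_b\sum_{k=0}^m\psi_\lambda^{(k)}(0)\,\sigma_{b,k}.$$
This quantity depends on $g$ only through the $m$ sampled values.

**Lemma 6.** There is an absolute constant $C_1$ such that, for every $\lambda\ge0$,
$$\mathbb ET_\lambda=\sum_b\psi_\lambda(\theta_b),\qquad \operatorname{Var}T_\lambda\le C_1\frac{M^2}N\,e^{720N/q}.$$

*Proof.* Write $\psi=\psi_\lambda$. By (6), $|\psi^{(k)}(0)|\le C'(6/\eta)^k$ for all $k\ge0$, with $C'$ independent of $k$. Also
$$\sum_k(6/\eta)^k|\sigma_{b,k}|\le\big(1+6M/(\eta q)\big)^m,$$
and the right side has finite moments of every order. These bounds justify the interchanges of sums and expectations below.

For any function $h$, the Poisson sample satisfies $\mathbb E\prod_jh(x_j)=\exp(q(\mathbb Eh-1))$. Let $\rho=\widehat{g^2}$ be the Fourier transform of $g^2$. Then
$$\mathbb E\,\Pi_b(z)=e^{z\theta_b},\qquad
\mathbb E\,\Pi_b(z)\Pi_c(w)=\exp\Big(z\theta_b+w\theta_c+\frac{zw\,\rho(b+c)}q\Big).$$
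The first identity gives $\mathbb E\sigma_{b,k}=\theta_b^k/k!$, which proves the formula for the mean. The second gives
$$\mathbb E\,\sigma_{b,k}\sigma_{c,l}=\sum_{r=0}^{\min(k,l)}\frac{\rho(b+c)^r}{r!\,q^r}\cdot\frac{\theta_b^{k-r}}{(k-r)!}\cdot\frac{\theta_c^{l-r}}{(l-r)!}.$$
Multiply by $\psi^{(k)}(0)\psi^{(l)}(0)$ and sum over $k,l,b,c$. The terms with $r=0$ add up to $(\mathbb ET_\lambda)^2$. Therefore
$$\operatorname{Var}T_\lambda=\sum_{r\ge1}\frac1{r!\,q^r}\sum_{b,c}\psi^{(r)}(\theta_b)\,\psi^{(r)}(\theta_c)\,\rho(b+c)^r.\tag{7}$$

Let $D_r=\sum_b\psi^{(r)}(\theta_b)\chi_b$. Let $p_r$ be the $r$-fold convolution of $g^2$, normalized so that $\hat p_r=\rho^r$. The inner sum in (7) equals $\mathbb E_x[p_r(x)D_r(x)^2]$. Pointwise,
$$0\le p_r\le\|g^2\|_\infty\|g^2\|_1^{r-1}\le M^2\,20^{r-1}.$$
By Parseval and (6),
$$\|D_r\|_2^2\le C(36N)^{r-1}\sum_b(\theta_b^2+\eta^2)\le 21\,C(36N)^{r-1}.$$
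Substituting into (7),
$$\operatorname{Var}T_\lambda\le CM^2\sum_{r\ge1}\frac{(720N)^{r-1}}{r!\,q^r}\le C_1\frac{M^2}Ne^{720N/q}.\qquad∎$$

### 5.4 The algorithm

If $s/M^2$ is below a sufficiently large absolute constant, the algorithm of Section 3 already meets the claimed bound. Assume otherwise.

Let $N$ be the least power of two with $N\ge C_2^2s/\epsilon^2$, where the absolute constant $C_2\ge1$ is fixed at the end of the proof. Let $L$ be the largest power of two with $L\le10^{-3}\ln(s/M^2)$. Put
$$q=N/L,\qquad\gamma=\sqrt{s/N},\qquad\Delta=1/\sqrt{sN}.$$
Note that $s\Delta=1/(N\Delta)=\gamma$.

1. Draw a random restriction $g'$ of $f$ of size $q$ and query all of it. Let $\lambda_0=e_s(g')$ and
$$\Lambda=\{\lambda_0+j\Delta:\ j\in\mathbb Z,\ |j|\le L+2\}\cap[0,\infty).$$
2. Independently draw a random restriction $g$ of size $N$, and a Poisson sample $x_1,\dots,x_m$ with mean size $q$. If $m>20q$, give up. Otherwise query $g(x_1),\dots,g(x_m)$.
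3. Output $\min_{\lambda\in\Lambda}(s\lambda+T_\lambda)$ as the estimate of $W_s(f)$.

No query point depends on an answer, so the algorithm is nonadaptive. The number of queries is at most
$$21q=O\Big(\frac{s}{\epsilon^2\log(2+s/M^2)}\Big).$$

**Correctness.** The algorithm gives up with probability at most $1/20$. We analyze it without this cutoff and add that probability at the end.

By Lemma 4 and Markov's inequality, with probability at least $17/20$ we have
$$\|g\|_2^2\le20,\qquad\|e(g)-e(f)\|_2\le\frac{100}{\sqrt N},\qquad\|e(g')-e(f)\|_2\le\frac{100}{\sqrt q}.$$
Fix such $g$ and $g'$. Then $|W_s(g)-W_s(f)|\le100\gamma$ and $\|e(g)-e(g')\|_2^2\le4\cdot10^4L/N$.

*The grid contains a good threshold.* Let $R=L\Delta$, and let $\lambda^*$ be the point of $[\lambda_0-R,\lambda_0+R]$ nearest to $e_s(g)$. It lies between $\lambda_0$ and $e_s(g)$, so it is nonnegative. We claim that
$$F_0(\lambda^*)-W_s(g)\le\sum_i\big(|e_i(g)-e_i(g')|-R\big)_+.\tag{8}$$
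There are three cases.

- If $\lambda^*=e_s(g)$, the left side is zero.
- If $\lambda^*=\lambda_0+R<e_s(g)$, only the second sum in (5) remains. For $i>s$ we have $e_i(g')\le\lambda_0$, which gives (8).
- If $\lambda^*=\lambda_0-R>e_s(g)$, only the first sum in (5) remains. For $i\le s$ we have $e_i(g')\ge\lambda_0$, which gives (8).

By (3), the right side of (8) is at most $\|e(g)-e(g')\|_2^2/(4R)\le10^4\gamma$. The grid $\Lambda$ contains a point $\lambda^*+t$ with $\Delta\le t\le2\Delta$. Lemma 5 now gives
$$W_s(g)\le\min_{\lambda\in\Lambda}F(\lambda)\le W_s(g)+C\gamma.\tag{9}$$

*All estimates on the grid are accurate.* The Poisson sample is independent of $g$ and $g'$. By Lemma 6, Chebyshev's inequality and a union bound,
$$\Pr\big[\exists\lambda\in\Lambda:\ |s\lambda+T_\lambda-F(\lambda)|>\gamma\big]
\le(2L+5)\,C_1\frac{M^2}se^{720L}\le(2L+5)\,C_1e^{-280L}.$$
This is at most $1/20$, because $s/M^2$, and hence $L$, exceeds a sufficiently large constant.

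The total failure probability is at most $5/20$. When there is no failure, (9) shows that the output is within $(C+101)\gamma$ of $W_s(f)$. Here $C$ does not depend on $C_2$. Taking $C_2=C+101$ makes the error at most $\epsilon$. This proves the upper bounds in Theorems 2 and 3. ∎

## 6. The lower bound for Boolean functions

The following proposition implies the lower bound in Theorem 2.

**Proposition 7.** Let $s\ge1$ be real, $0<\epsilon\le\epsilon_0$ and $2^n\ge C_0s/\epsilon^2$. Suppose an adaptive algorithm estimates $W_s(f)$ within $\pm\epsilon$ with probability at least $0.6$ for every Boolean $f$. Then it makes $\Omega\big(s/(\epsilon^2\log(2s))\big)$ queries.

### 6.1 Two priors

Let $\mathcal N_v$ denote the normal law with mean $0$ and variance $v^2$.

**Lemma 8.** There are symmetric laws $\mu_0,\mu_1$ on $\mathbb R$ with finite fourth moments such that $\mathbb E_{\mu_1}U_+>\mathbb E_{\mu_0}U_+$ and
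$$d_{\rm TV}(\mu_0*\mathcal N_v,\ \mu_1*\mathcal N_v)\le Ce^{-v^2/4}\qquad\text{for all }v>0.$$

*Proof.* Give $\mu_0$ the density $\kappa(z)(1+\cos7z)$ and $\mu_1$ the density $\kappa(z)(1-\cos7z)$. Both integrate to $1$, since $\widetilde\kappa(7)=0$. Both are even and have finite fourth moments.

Their difference $\nu(z)=2\kappa(z)\cos7z$ has transform
$$\widetilde\nu(\omega)=\widetilde\kappa(\omega-7)+\widetilde\kappa(\omega+7).$$
This function is nonnegative, not identically zero, and supported on $1\le|\omega|\le13$. The identity $|z|=\frac1\pi\int_{\mathbb R}\frac{1-\cos\omega z}{\omega^2}d\omega$ and Fubini's theorem give
$$\int|z|\,\nu(z)\,dz=-\frac1\pi\int\frac{\widetilde\nu(\omega)}{\omega^2}\,d\omega<0.$$
For a symmetric law $\mathbb EU_+=\frac12\mathbb E|U|$, so the first claim follows.

Now let $w=\nu*\mathcal N_v$, so that $\widetilde w(\omega)=\widetilde\nu(\omega)e^{-v^2\omega^2/2}$. By Cauchy–Schwarz and Plancherel,
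$$\Big(\int|w|\Big)^2\le\pi\int(1+z^2)w(z)^2\,dz=\frac12\int\big(|\widetilde w|^2+|\widetilde w'|^2\big)\le C(1+v^2)^2e^{-v^2}.$$
The last expression is $O(e^{-v^2/2})$, which proves the second claim. ∎

### 6.2 Proof of Proposition 7

Taking the median of a constant number of runs, we may assume success probability $0.9$. Let $q$ be the resulting number of queries. We may also assume that no query is repeated.

**The hard distributions.** Let $s_0$ be a large absolute constant, depending only on the laws in Lemma 8. For $s\ge s_0$, use those laws $\mu_0,\mu_1$. For $s<s_0$, let $\mu_0$ and $\mu_1$ instead be the point masses at $0$ and $1$. In either case put
$$\bar u_j=\mathbb E_{\mu_j}U_+,\qquad\Gamma=\bar u_1-\bar u_0>0.$$

Let $\Psi(t)=\mathbb E\operatorname{sign}(t+\xi)$, where $\xi$ is standard normal. This function is odd, and $|\Psi''|\le1$. Put $a_0=\Psi(1)$ and $a_1=\Psi'(1)$. Both lie in $(0,1)$. Set
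$$\tau=\frac{160\,\epsilon}{a_0a_1\Gamma}.$$
Thus $\tau=\Theta(\epsilon)$, and $\tau\le1$ if $\epsilon_0$ is small enough.

Take $K$, $B$ and $\beta_\alpha$ from Section 2. Fix a set $I\subseteq\mathbb F_2^{2k}$ of size $r=\lfloor s\rfloor$, so that $r/K\ge1/32$. Under hypothesis $j\in\{0,1\}$, draw $U_\alpha\sim\mu_j$ independently for $\alpha\in I$, and put $U_\alpha=0$ for $\alpha\notin I$. Define
$$h(x)=\frac1{\sqrt K}\sum_{\alpha\in I}\beta_\alpha U_\alpha\chi_\alpha(x),\qquad
Y(x,y)=B(x)+\tau h(x)+\xi_{x,y},\qquad f=\operatorname{sign}Y,$$
where the $\xi_{x,y}$ are independent standard normal variables. Almost surely $f$ is Boolean.

We have $\mathbb E\|h\|_4^4\le C$. Indeed, for $s\ge s_0$, independence and symmetry give
$$\mathbb Eh(x)^4\le K^{-2}\big(r\,\mathbb E_{\mu_j}U^4+3r^2(\mathbb E_{\mu_j}U^2)^2\big).$$
For $s<s_0$, we have $|h|\le\sqrt{s_0}$.

**Step 1: the two hypotheses give separated values of $W_s(f)$.** Let
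$$G=\mathbb E[f\mid U]=\Psi(B+\tau h).$$
Given $U$, each error $\zeta_\omega=\hat f(\omega)-\hat G(\omega)$, for $\omega\in\mathbb F_2^n$, is an average of $2^n$ independent centered variables. These have variance at most $1$ and absolute value at most $2$. So, conditional on $U$, we have $\mathbb E\zeta_\omega^2\le2^{-n}$ and $\mathbb E\zeta_\omega^4\le4\cdot4^{-n}$. Since $\|G\|_2\le1$,
$$\mathbb E\|\hat f^2-\hat G^2\|_2^2\le\mathbb E\sum_\omega\big(8\hat G(\omega)^2\zeta_\omega^2+2\zeta_\omega^4\big)\le16\cdot2^{-n}.$$
By (1),
$$\mathbb E|W_s(f)-W_s(G)|\le4\sqrt{s/2^n}.\tag{10}$$

Next let $G_0=a_0B+a_1\tau h$. Since $B=\pm1$, $\Psi$ is odd and $\Psi'$ is even, Taylor's theorem gives $|G-G_0|\le\tau^2h^2$ pointwise. By (2),
$$\mathbb E|W_s(G)-W_s(G_0)|\le\tau^2\,\mathbb E\big[\|h\|_4^2(2+\|h\|_4)\big]\le C\tau^2.\tag{11}$$

The squared coefficients of $G_0$ are the $K$ numbers $(a_0+a_1\tau U_\alpha)^2/K$, together with zeros. Dropping the terms $a_1^2\tau^2U_\alpha^2/K$ changes this vector by at most $\tau^2\|h\|_2^2$ in $\ell_1$ norm. The vector $U\in\mathbb R^K$ has at most $s$ positive entries and at least $s$ zero entries, so $\operatorname{Top}_s(U)=\sum_{\alpha\in I}(U_\alpha)_+$. Combining these facts with (1), (10) and (11),
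$$\mathbb E\Big|W_s(f)-\frac{a_0^2s}K-\frac{2a_0a_1\tau}K\sum_{\alpha\in I}(U_\alpha)_+\Big|\le C\tau^2+4\sqrt{s/2^n}\le\frac\epsilon{20}.$$
The last inequality holds for small $\epsilon_0$ and large $C_0$. Thus the absolute value is at most $\epsilon$ with probability at least $0.95$.

Also, with probability at least $0.95$,
$$\Big|\frac1r\sum_{\alpha\in I}(U_\alpha)_+-\bar u_j\Big|\le\frac\Gamma4.$$
For $s\ge s_0$ this follows from Chebyshev's inequality, and it is this requirement that fixes $s_0$. For point masses it is trivial.

Hence there are two fixed intervals such that, under hypothesis $j$, $W_s(f)$ lies in the $j$-th interval with probability at least $0.9$. The distance between the intervals is at least
$$a_0a_1\tau\Gamma\,r/K-2\epsilon\ge3\epsilon.$$
Thresholding the algorithm's output therefore identifies $j$ with probability at least $0.8$ under either hypothesis. So its two output distributions are at total variation distance at least $0.6$.

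**Step 2: few queries cannot distinguish the hypotheses.** Answer each query with $Y(x,y)$, from which the algorithm can compute $f(x,y)$. Change the laws of the $r$ variables $U_\alpha$ from $\mu_0$ to $\mu_1$, one at a time.

Consider the step that changes $U_\alpha$, and condition on all the other coordinates of $U$. Let $X_1,\dots,X_q$ be, given $U_\alpha$, independent normal variables with mean $U_\alpha$ and variance $K/\tau^2$. We can simulate the algorithm from these variables by answering its $i$-th query $(x,y)$ with
$$B(x)+\frac\tau{\sqrt K}\Big(\beta_\alpha\chi_\alpha(x)X_i+\sum_{\alpha'\in I\setminus\{\alpha\}}\beta_{\alpha'}U_{\alpha'}\chi_{\alpha'}(x)\Big).$$
This simulation is exact even for adaptive queries. The noise in the answer is a fresh standard normal variable times a sign determined by the past. It is therefore standard normal and independent of the past and of $U$.

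The sample mean $\bar X$ equals $U_\alpha$ plus independent noise with law $\mathcal N_v$, where
$$v^2=\frac K{\tau^2q}.$$
The vector $(X_i-\bar X)_i$ is independent of $\bar X$, and its law does not depend on the law of $U_\alpha$. So this step changes the output distribution by at most $d_{\rm TV}(\mu_0*\mathcal N_v,\mu_1*\mathcal N_v)$. Summing over the $r$ steps and using Step 1,
$$0.6\le r\cdot d_{\rm TV}(\mu_0*\mathcal N_v,\ \mu_1*\mathcal N_v).$$

For $s\ge s_0$, Lemma 8 now gives $v^2=O(\log(2s))$. For $s<s_0$, the right side is at most $s_0/v$, so $v=O(1)$. In both cases
$$q=\frac K{\tau^2v^2}=\Omega\Big(\frac s{\epsilon^2\log(2s)}\Big).$$
This proves Proposition 7 and completes the proof of Theorem 2. ∎

## 7. The lower bound for functions bounded by $M$

Let $J=2^j$ be the largest power of two with $J\le\min\{M^2,s\}$, and put $t=s/J$. Then $1\le t\le2\max\{1,s/M^2\}$.

Given a Boolean function $f_0$ on $\mathbb F_2^{n-j}$, choose a uniform $a\in\mathbb F_2^j$ and define
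$$f(u,x)=\sqrt J\,\mathbf 1[u=a]\,f_0(x).$$
Then $\|f\|_2=1$ and $\|f\|_\infty\le M$. The squared coefficients of $f$ are the numbers $\hat f_0(\alpha)^2/J$, each repeated $J$ times. Hence $W_s(f)=W_t(f_0)$.

Suppose a nonadaptive estimator for such functions makes $q$ queries. Its queries are independent of $a$, so the expected number with $u=a$ is at most $q/J$. Only those queries require a value of $f_0$. Give up if there are more than $20q/J$ of them.

This yields an estimator for $W_t(f_0)$ with at most $20q/J$ queries and success probability at least $2/3-1/20>0.6$. Since $2^{n-j}\ge C_0t/\epsilon^2$, Proposition 7 applies and gives
$$q=\Omega\Big(\frac{Jt}{\epsilon^2\log(2t)}\Big)=\Omega\Big(\frac s{\epsilon^2\log(2+s/M^2)}\Big).$$
This completes the proof of Theorem 3. ∎

## 8. Remaining questions

Our lower bounds concern distance estimation. They do not determine the complexity of the easier task of distinguishing exactly $s$-sparse functions from functions that are $\epsilon$-far from $\mathcal F_s$.

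For fixed $c>0$ and $M\le s^{1/2-c}$, Theorem 2 shows that the bound of Theorem 3 is also optimal for adaptive algorithms. We have not determined the adaptive complexity for every larger $M$.
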